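\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\K}{\mathbf K}
\newcommand{\U}{\mathcal U}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rr}{\operatorname{r}}
\newcommand{\hh}{\operatorname{h}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}
\renewcommand{\theconjecture}{\Alph{conjecture}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The local criterion for Weyl modules]{A short proof of the local criterion for Weyl modules of type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a universal Chevalley group over an algebraically closed field, let $e^+_\omega$ be a highest weight vector of the Weyl module $\Delta(\omega)$, and let $F$ lie in the negative part of the hyperalgebra. Shchigolev conjectured a basis-free test for $Fe^+_\omega\ne0$. He proved one implication for every $G$ and the converse in type A. We give a short proof of both results by running the test in a tensor product of irreducible fundamental modules. The method also shows that the conjecture is true for $G$ exactly when the fundamental Weyl modules of $G$ are irreducible.
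\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an algebraically closed field $\K$ and a universal Chevalley group $G$ over $\K$ with maximal torus $T$. We write $\Sigma^+$ for the positive roots, $\alpha_1,\dots,\alpha_\ell$ for the simple roots, $\omega_1,\dots,\omega_\ell$ for the fundamental weights and $X^+(T)$ for the set of dominant weights. If $\omega=\sum a_i\omega_i$, then $\hh(\omega):=\sum a_i$.

The hyperalgebra $\U$ of $G$ is generated by the divided powers $X_{\alpha,m}$ of the root vectors of a Chevalley basis. They act on rational $G$-modules through the expansion $x_\alpha(t)v=\sum_{m\ge0}t^mX_{\alpha,m}v$ of the root elements. On a tensor product, therefore,
\begin{equation}\label{eq:tensor}
X_{\alpha,m}(x\otimes y)=\sum\nolimits_{k=0}^m X_{\alpha,k}\,x\otimes X_{\alpha,m-k}\,y .
\end{equation}
There is a triangular decomposition $\U=\U^-\otimes\U^0\otimes\U^+$, see \cite[\S2]{St}. Here $\U^\pm$ is generated by the $X_{\pm\alpha,m}$ with $\alpha\in\Sigma^+$, and $\U^0$ by the elements $\binom{H_{\alpha_i}}m$. A \emph{weight element} of $\U$ is one that is homogeneous for the grading giving $X_{\alpha,m}$ the weight $m\alpha$. A nonzero weight element of $\U^-$ has weight $-\sum m_j\alpha_j$ with all $m_j\ge0$, and we call $\sum m_j$ its \emph{depth}. The elements of depth $0$ are scalars.

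Following \cite{Sh}, we call a vector \emph{primitive} if it is killed by all $X_{\alpha,m}$ with $\alpha\in\Sigma^+$ and $m>0$, and \emph{simply primitive} if it is killed by all $X_{\alpha,1}$ with $\alpha\in\Sigma^+$. For $\omega\in X^+(T)$, let $\Delta(\omega)$ and $L(\omega)$ be the Weyl module and the irreducible module of highest weight $\omega$, with highest weight vectors $e^+_\omega$ and $v^+_\omega$. The $\mu$-weight space of a module $M$ is $M^\mu$.

A weight vector of $L(\omega)$ is nonzero precisely when raising operators can carry it to a nonzero multiple of $v^+_\omega$. This test fails in $\Delta(\omega)$. Shchigolev \cite{Sh} proposed to repair it by allowing a second move, which decreases $\omega$; his Conjectures~\ref{conj:A} and~\ref{conj:B} are recalled in Section~\ref{sec:conj}. He proved one implication for all $G$, using Mathieu's theorem on good filtrations. His main theorem is that both conjectures hold for $G=A_\ell(\K)$. Its proof, the only one we know of, computes long commutators as signed sums over certain graphs, compares orders on these graphs and on tableaux, and applies the standard basis theorem and the straightening rule.

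We prove both results without these tools (Corollary~\ref{cor:one} and Theorem~\ref{thm:main}). The idea is to run the test in a tensor product $W(\omega)$ of the modules $L(\omega_i)$. There, decreasing $\omega$ amounts to taking the top coordinate in one factor, and a nonzero simply primitive vector survives this operation. It then remains to see that in type A the natural map $\Delta(\omega)\to W(\omega)$ is injective. We quote two textbook facts about Weyl modules: their universal property and their dimension in type A.

The individual ingredients have earlier sources. Lemma~\ref{lem:top} is a form of the familiar observation on highest weight vectors in tensor products that underlies the multiplicity formula of \cite{PRV}. The embedding of Lemma~\ref{lem:embed} goes back to Carter and Lusztig \cite{CL}. We prove it by the usual leading monomial argument for the standard monomials of Hodge \cite{H}; compare \cite[Chapter~14]{MS}. Our maps $\pi_i$ take the place of the maps $d^{\,\omega}_{\omega_i}$ of \cite{Sh}, and the induction in Proposition~\ref{prop:reduce} follows \cite[\S2.3]{Sh}. What we add is the passage to $W(\omega)$, which lets these arguments suffice.

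Section~\ref{sec:general} treats an arbitrary $G$, and Section~\ref{sec:A} completes the proof in type A. Section~\ref{sec:other}, which is not needed for that proof, settles the conjectures for the other types and gives a counterexample for $B_2$. The notation is collected in Section~\ref{sec:notation}.

\section{The conjectures and a reformulation}\label{sec:general}

\subsection{The conjectures}\label{sec:conj}
Let $I^+$ be the left ideal of $\U$ generated by the $X_{\alpha,m}$ with $\alpha\in\Sigma^+$ and $m>0$, so that $\U=\U^-\U^0\oplus I^+$. For a weight $\omega$, let $\ev^\omega:\U^-\U^0\to\U^-$ be the linear map that evaluates the factor from $\U^0$ at $\omega$, replacing $\binom{H_{\alpha_i}}m$ by $\binom{\omega(H_{\alpha_i})}m$. Given $F\in\U^-$, $\alpha\in\Sigma^+$ and $m\ge0$, put
$$
\rr^{\,\omega}_{\alpha,m}(F):=\ev^\omega(P),\quad\text{where }P\in\U^-\U^0\text{ and }X_{\alpha,m}F-P\in I^+ .
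$$
If $F$ has weight $\tau$, this element has weight $\tau+m\alpha$. Directly from the definition,
\begin{equation}\label{eq:r}
X_{\alpha,m}Fv=\rr^{\,\omega}_{\alpha,m}(F)\,v\quad\text{for every primitive vector $v$ of weight $\omega$.}
\end{equation}
Two kinds of moves act on $\U^-\times X^+(T)$:
\begin{itemize}
\item[(a)] $(F,\omega)\mapsto(\rr^{\,\omega}_{\alpha,m}(F),\omega)$, for $\alpha\in\Sigma^+$ and $m\ge0$;
\item[(b)] $(F,\omega)\mapsto(F,\omega-\delta)$, for $\delta$ such that $\delta$ and $\omega-\delta$ are dominant.
\end{itemize}

\begin{definition}[\cite{Sh}]
A pair $(F,\omega)$ is \emph{reducible} if finitely many moves take it to a pair $(c,0)$ with $c\in\K^*$. It is \emph{simply reducible} if this can be done with $m=1$ in every move {\rm(a)}.
\end{definition}

Shchigolev's conjectures concern all weight elements $F\in\U^-$ and all $\omega\in X^+(T)$.

\begin{conjecture}\label{conj:A}
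$Fe^+_\omega\ne0$ is equivalent to reducibility of $(F,\omega)$.
\end{conjecture}

\begin{conjecture}\label{conj:B}
$Fe^+_\omega\ne0$ is equivalent to simple reducibility of $(F,\omega)$.
\end{conjecture}

\subsection{One direction for arbitrary $G$}\label{sec:one}
For dominant $\omega=\sum a_i\omega_i$, set
$$
W(\omega):=\bigotimes\nolimits_{i=1}^\ell L(\omega_i)^{\otimes a_i},\qquad
u^+_\omega:=\bigotimes\nolimits_{i=1}^\ell (v^+_{\omega_i})^{\otimes a_i}.
$$
We permute the factors freely. The module $W(0)$ is trivial, with $u^+_0=1$. The vector $u^+_\omega$ is primitive of weight $\omega$. By the universal property of Weyl modules \cite[Lemma~II.2.13(b)]{J}, there is a $G$-homomorphism
$$
\iota_\omega:\Delta(\omega)\to W(\omega),\qquad e^+_\omega\mapsto u^+_\omega .
$$

Let $\varphi_i$ be the linear form on $L(\omega_i)$ that equals $1$ at $v^+_{\omega_i}$ and vanishes on the other weight spaces. When $a_i>0$, we write $W(\omega)=W(\omega-\omega_i)\otimes L(\omega_i)$ and define
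$$
\pi_i:=1\otimes\varphi_i:W(\omega)\to W(\omega-\omega_i).
$$

\begin{lemma}\label{lem:pi}
If $a_i>0$, then $\pi_i(Fu^+_\omega)=Fu^+_{\omega-\omega_i}$ for all $F\in\U^-$.
\end{lemma}

\begin{proof}
For $\alpha\in\Sigma^+$ and $k>0$, the form $\varphi_i$ vanishes on $X_{-\alpha,k}L(\omega_i)$. By~\eqref{eq:tensor}, $\pi_i$ therefore commutes with every $X_{-\alpha,m}$, and so with $\U^-$. Finally, $\pi_i(u^+_\omega)=u^+_{\omega-\omega_i}$.
\end{proof}

\begin{corollary}\label{cor:one}
Let $F\in\U^-$ and $\omega\in X^+(T)$. If $(F,\omega)$ is reducible, then $Fu^+_\omega\ne0$, and hence $Fe^+_\omega\ne0$.
\end{corollary}

\begin{proof}
The property $Fu^+_\omega=0$ of a pair is preserved by moves (a), by~\eqref{eq:r}. It is preserved by moves (b), by Lemma~\ref{lem:pi} applied $\hh(\delta)$ times. No pair $(c,0)$ with $c\in\K^*$ has this property. The last assertion follows from $\iota_\omega(Fe^+_\omega)=Fu^+_\omega$.
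\end{proof}

\subsection{Reformulation}\label{sec:reform}
The converse for $u^+_\omega$ rests on the following property of $G$, which is checked by hand for type A in Lemma~\ref{lem:wedge}:
\begin{itemize}
\item[(P)] for each $i$, every simply primitive weight vector of $L(\omega_i)$ is a multiple of $v^+_{\omega_i}$.
\end{itemize}

\begin{lemma}\label{lem:top}
Assume {\rm(P)} and let $a_i>0$. If $z\in W(\omega)$ is nonzero and simply primitive, then $\pi_i(z)\ne0$.
\end{lemma}

\begin{proof}
Put $M:=W(\omega-\omega_i)$ and $L:=L(\omega_i)$. Write $z=\sum_\mu z_\mu$ with $z_\mu\in M\otimes L^\mu$, and choose $\mu$ maximal subject to $z_\mu\ne0$. For $\alpha\in\Sigma^+$, the component of $X_{\alpha,1}z=0$ in $M\otimes L^{\mu+\alpha}$ is
$$
(1\otimes X_{\alpha,1})z_\mu+(X_{\alpha,1}\otimes1)z_{\mu+\alpha}=(1\otimes X_{\alpha,1})z_\mu .
$$
Hence, if we expand $z_\mu=\sum_k b_k\otimes y_k$ along a basis $(b_k)$ of $M$, all the vectors $y_k\in L^\mu$ are simply primitive. One of them is nonzero, so $\mu=\omega_i$ by (P). Thus $\pi_i(z)\otimes v^+_{\omega_i}=z_\mu\ne0$.
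\end{proof}

\begin{proposition}\label{prop:reduce}
Assume {\rm(P)}. If $F\in\U^-$ is a weight element and $Fu^+_\omega\ne0$, then $(F,\omega)$ is simply reducible.
\end{proposition}

\begin{proof}
We use induction on the sum of $\hh(\omega)$ and the depth of $F$. If $\omega=0$, then $F$ has weight $0$ because $W(0)$ is trivial, so $F\in\K^*$ and no move is needed. Let $\omega\ne0$.

\emph{Case 1: $X_{\alpha,1}Fu^+_\omega\ne0$ for some $\alpha\in\Sigma^+$.} By~\eqref{eq:r}, the weight element $F':=\rr^{\,\omega}_{\alpha,1}(F)$ satisfies $F'u^+_\omega\ne0$. Its depth is less than that of $F$. Move to $(F',\omega)$ and apply the inductive hypothesis.

\emph{Case 2: $Fu^+_\omega$ is simply primitive.} Take any $i$ with $a_i>0$. Lemmas~\ref{lem:pi} and~\ref{lem:top} give $Fu^+_{\omega-\omega_i}=\pi_i(Fu^+_\omega)\ne0$. Move to $(F,\omega-\omega_i)$ and apply the inductive hypothesis.
\end{proof}

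Both conjectures will thus follow once (P) holds and every $\iota_\omega$ is injective.

\section{The criterion for $G=A_\ell(\K)$}\label{sec:A}

In this section $G=\SL_n(\K)$ with $n=\ell+1$, and $V=\K^n$ has the standard basis $f_1,\dots,f_n$. The element $X_{\alpha_j,1}$ sends $f_{j+1}$ to $f_j$ and kills the other basis vectors.

\subsection{Exterior powers}
For $J=\{j_1<\dots<j_i\}$, put $f_J:=f_{j_1}\wedge\dots\wedge f_{j_i}$. The lines $\K f_J$ are the weight spaces of $\Lambda^iV$, and the Weyl group permutes them transitively. So $\Lambda^iV$ is irreducible, and we may take $L(\omega_i)=\Lambda^iV$ and $v^+_{\omega_i}=f_{\{1,\dots,i\}}$.

\begin{lemma}\label{lem:wedge}
The group $\SL_n(\K)$ has property {\rm(P)}.
\end{lemma}

\begin{proof}
If $|J|=i$ and $J\ne\{1,\dots,i\}$, there is $j\ge1$ with $j\notin J$ and $j+1\in J$. Then $X_{\alpha_j,1}f_J=f_{(J\setminus\{j+1\})\cup\{j\}}\ne0$.
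\end{proof}

\subsection{Tableaux and minors}
Write $\omega=\omega_{i_1}+\dots+\omega_{i_k}$ with $i_1\ge\dots\ge i_k$, so that $W(\omega)=\Lambda^{i_1}V\otimes\dots\otimes\Lambda^{i_k}V$. Consider the Young diagram with columns of heights $i_1,\dots,i_k$. Let $\mathcal S(\omega)$ be the set of its \emph{semistandard} fillings: the entries lie in $\{1,\dots,n\}$, increase weakly along rows and increase strictly down columns. The entry of $S\in\mathcal S(\omega)$ in row $r$ and column $c$ is $S(r,c)$.

The character of $\Delta(\omega)$ is given by Weyl's formula in every characteristic \cite[II.5.10--5.11]{J}. It is thus a Schur polynomial, which is the generating function of semistandard fillings \cite[I.(5.12)]{M}. In particular,
\begin{equation}\label{eq:dim}
\dim\Delta(\omega)=|\mathcal S(\omega)| .
\end{equation}

\begin{lemma}\label{lem:embed}
The map $\iota_\omega$ is injective.
\end{lemma}

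\begin{proof}
Let $S\in\mathcal S(\omega)$ have columns $J_1,\dots,J_k$. Let $\xi_S$ be the linear form on $W(\omega)$ that takes the coefficient of $f_{J_1}\otimes\dots\otimes f_{J_k}$. For $g\in G$ we have $\xi_S(gu^+_\omega)=P_S(g)$, where
$$
P_S:=\prod\nolimits_{c=1}^k\det\bigl(x_{S(r,c),\,s}\bigr)_{1\le r,s\le i_c}
$$
is a polynomial in the matrix entries $x_{j,s}$.

Order the monomials lexicographically, with
$$
x_{1,1}>x_{2,1}>\dots>x_{n,1}>x_{1,2}>x_{2,2}>\dots>x_{n,n}.
$$
Since the columns of $S$ increase, the leading term of each determinant is its diagonal term. So the leading term of $P_S$ is $\prod_{r,c}x_{S(r,c),\,r}$. The exponent of $x_{j,r}$ in it counts the entries $j$ in row $r$ of $S$. These numbers determine $S$, because its rows increase weakly. The $P_S$ thus have distinct leading monomials and are linearly independent.

They remain independent as functions on $G$. Indeed, they are homogeneous of the same degree, and every invertible matrix is a scalar multiple of an element of $G$. A linear combination vanishing on $G$ therefore vanishes on $\GL_n(\K)$ and is the zero polynomial.

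The image of $\iota_\omega$ contains all the vectors $gu^+_\omega$, so the forms $\xi_S$ are linearly independent on it. Its dimension is then at least $|\mathcal S(\omega)|$, which equals $\dim\Delta(\omega)$ by~\eqref{eq:dim}.
\end{proof}

\subsection{Proof of the conjectures in type A}

\begin{theorem}[Shchigolev \cite{Sh}]\label{thm:main}
Let $G=A_\ell(\K)$, let $F\in\U^-$ be a weight element and let $\omega\in X^+(T)$. The following are equivalent:
\begin{itemize}
\item[(i)] $Fe^+_\omega\ne0$;
\item[(ii)] $(F,\omega)$ is simply reducible;
\item[(iii)] $(F,\omega)$ is reducible.
\end{itemize}
That is, Conjectures~\ref{conj:A} and~\ref{conj:B} hold for $G$.
\end{theorem}

\begin{proof}
If (i) holds, then $Fu^+_\omega=\iota_\omega(Fe^+_\omega)\ne0$ by Lemma~\ref{lem:embed}, and (ii) follows from Lemma~\ref{lem:wedge} and Proposition~\ref{prop:reduce}. Trivially (ii) implies (iii). By Corollary~\ref{cor:one}, (iii) implies (i).
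\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:wedge} uses only simple roots, so in type A one may restrict $\alpha$ to simple roots in Lemma~\ref{lem:top} and Proposition~\ref{prop:reduce}. Also, the index $i$ in Case~2 is arbitrary. Hence the moves $\rr^{\,\omega}_{\alpha_j,1}$ suffice, and the fundamental weights may be removed from $\omega$ in any order fixed in advance.
\end{remark}

\section{Groups of other types}\label{sec:other}

\subsection{When the conjectures hold}
Let $G$ be arbitrary again. We use two further published results.

The first is due to Curtis \cite{C}; see \cite[II.3.10 and II.3.15]{J}. If $\operatorname{char}\K=p>0$ and $\omega=\sum a_i\omega_i$ with $0\le a_i<p$, then the simply primitive vectors of $L(\omega)$ are the multiples of $v^+_\omega$.

The second is due to Ramanan and Ramanathan \cite{RR}; see \cite[II.14.20]{J} for the dual form. For dominant $\lambda$ and $\mu$, the homomorphism $\Delta(\lambda+\mu)\to\Delta(\lambda)\otimes\Delta(\mu)$ with $e^+_{\lambda+\mu}\mapsto e^+_\lambda\otimes e^+_\mu$ is injective.

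\begin{theorem}\label{thm:other}
Let $G$ be any universal Chevalley group over $\K$.
\begin{itemize}
\item[(i)] For a weight element $F\in\U^-$ and $\omega\in X^+(T)$, reducibility and simple reducibility of $(F,\omega)$ are both equivalent to $Fu^+_\omega\ne0$.
\item[(ii)] Each of Conjectures~\ref{conj:A} and~\ref{conj:B} holds for $G$ if and only if all of $\Delta(\omega_1),\dots,\Delta(\omega_\ell)$ are irreducible.
\end{itemize}
\end{theorem}

\begin{proof}
Property (P) holds in characteristic $0$, where simply primitive vectors are primitive, and it holds in characteristic $p$ by Curtis's theorem. So (i) follows from Corollary~\ref{cor:one} and Proposition~\ref{prop:reduce}.

The module $\Delta(\omega)$ is spanned by the vectors $Fe^+_\omega$ with $F\in\U^-$ a weight element, and $\ker\iota_\omega$ is the sum of its weight spaces. By (i), each conjecture is therefore equivalent to the injectivity of all $\iota_\omega$. The map $\iota_{\omega_i}$ is the projection $\Delta(\omega_i)\to L(\omega_i)$, so its injectivity forces $\Delta(\omega_i)$ to be irreducible. Conversely, if $\Delta(\omega_i)=L(\omega_i)$ for all $i$, then repeated use of the theorem of Ramanan and Ramanathan shows that every $\iota_\omega$ is injective.
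\end{proof}

\subsection{A counterexample for $G=B_2(\K)$}
Let $\operatorname{char}\K=2$, and let $\alpha$ and $\beta$ be the short and the long simple root. The fundamental weight attached to $\beta$ is $\omega=\alpha+\beta$, and $\Delta(\omega)$ has the five weights $0,\pm\alpha,\pm(\alpha+\beta)$. Take $F:=X_{-\alpha-\beta,1}$.

The zero weight space is spanned by $Fe^+_\omega$ and $X_{-\beta,1}X_{-\alpha,1}e^+_\omega$. The second vector vanishes, since $\omega-\alpha=\beta$ is not a weight. Hence $Fe^+_\omega\ne0$. On the other hand,
$$
X_{\alpha,1}Fe^+_\omega=\pm2X_{-\beta,1}e^+_\omega=0,\qquad X_{\alpha+\beta,1}Fe^+_\omega=2e^+_\omega=0,
$$
and the other raising operators kill $Fe^+_\omega$ for weight reasons. So $Fe^+_\omega$ is primitive of weight $0\ne\omega$, and its image $Fu^+_\omega$ in $W(\omega)=L(\omega)$ is zero. By Corollary~\ref{cor:one}, the pair $(F,\omega)$ is not reducible, and both conjectures fail.

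\section{Appendix: Notation}\label{sec:notation}

\noindent
\begin{tabular}{@{}p{2.7cm}p{9.2cm}@{}}
$\U^-$, $\U^0$, $\U^+$ & triangular parts of the hyperalgebra, Section~\ref{sec:intro};\\
$\Delta(\omega)$, $e^+_\omega$ & Weyl module and its highest weight vector;\\
$L(\omega)$, $v^+_\omega$ & irreducible module and its highest weight vector;\\
$\hh(\omega)$ & $\sum a_i$, where $\omega=\sum a_i\omega_i$;\\
$\rr^{\,\omega}_{\alpha,m}$ & raising operator on $\U^-$, Section~\ref{sec:conj};\\
$W(\omega)$, $u^+_\omega$ & $\bigotimes L(\omega_i)^{\otimes a_i}$ and its highest weight vector;\\
$\iota_\omega$, $\pi_i$ & maps into and out of $W(\omega)$, Section~\ref{sec:one};\\
(P) & condition on the modules $L(\omega_i)$, Section~\ref{sec:reform};\\
$f_J$, $\mathcal S(\omega)$ & wedge products and semistandard fillings, Section~\ref{sec:A}.
\end{tabular}

\end{document}
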